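\documentclass[11pt]{amsproc}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=black,urlcolor=black]{hyperref}

\newcommand{\dd}{\mathop{}\!\mathrm{d}}
\renewcommand{\div}{\operatorname{div}}
\DeclareMathOperator{\curl}{curl}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\xvec}{\boldsymbol{x}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\eps}{\varepsilon}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\begin{document}

\title[A scalar recurrence for the ideal induction equation]{Growth and decay in the ideal induction equation through a scalar recurrence}
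\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Navarro-Fern\'andez proved that three alternating tent-shaped shears of large amplitude $\alpha$ on the three-torus amplify every non-zero divergence-free $L^p$ field exponentially under the ideal induction equation. We give a short proof that needs no hyperbolic splitting. The $L^1$ norms of the components of the field satisfy one scalar three-term inequality, which forces either exponential growth or fast decay, and Faraday's law excludes the decay. The proof works for every $\alpha>2$ and gives a rate that is asymptotically optimal as $\alpha\to\infty$. The same inequality also yields a short construction of an exponentially decaying solution for the time-reversed velocity.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}\label{s:intro}

A magnetic field $B$ frozen into an incompressible fluid on $\T^3=\R^3/(2\pi\Z)^3$ obeys the ideal induction equation
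\begin{equation}\label{eq:induction}
\partial_tB+(u\cdot\nabla)B=(B\cdot\nabla)u,\quad \div B=0,\quad B(0,\cdot)=B_0.
\end{equation}
The velocity $u$ is given, divergence-free and uniformly Lipschitz in space. Its flow maps $\phi_t$ are therefore bi-Lipschitz and volume-preserving, with $\det D\phi_t=1$, and the solution is determined almost everywhere by
\begin{equation}\label{eq:cauchy}
B(t,\phi_t(\xvec))=D\phi_t(\xvec)B_0(\xvec).
\end{equation}
Since $u$ and $B$ are both divergence-free, the equation can also be written as Faraday's law,
\begin{equation}\label{eq:faraday}
\partial_tB=\curl(u\times B),
\end{equation}
in the sense of distributions. We will use both descriptions.

The kinematic dynamo problem asks for velocities that make $B$ grow exponentially, see \cite{AK,CG}. In the presence of a small resistivity, growth at a rate that does not degenerate with the resistivity has recently been established on $\T^3$, for instance in \cite{CZSVa,CZSVb}. Without resistivity it is much easier to find one growing solution, and it is natural to ask that all of them grow.

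\begin{definition}[\cite{NF}]
A velocity $u$ is a \emph{universal ideal dynamo} if each non-zero divergence-free $B_0\in L^2(\T^3)$ admits $\delta,\lambda>0$ with $\|B(t,\cdot)\|_{L^2}\geq\delta\e^{\lambda t}$ for all $t\geq0$.
\end{definition}

Random examples appear in \cite{BR,CZNF}. Navarro-Fern\'andez \cite{NF} found a deterministic, time-periodic example on $\T^3$, modelled on the planar mixer of Elgindi, Liss and Mattingly \cite{ELM}. The purpose of this note is to give a simpler proof of his result.

\subsection{The velocity field and main results}

Let $h$ be the $2\pi$-periodic function with $h(s)=|s-\pi|$ on $[0,2\pi]$, so that $|h'|=1$ away from $\pi\Z$. The velocity of \cite{NF} is the one-periodic extension to $t\in\R$ of
\begin{equation}\label{eq:velocity}
u_\alpha(t,x,y,z)=3\alpha
\begin{cases}
(h(y),0,0), & 0\leq t<1/3,\\
(0,h(z),0), & 1/3\leq t<2/3,\\
(0,0,h(x)), & 2/3\leq t<1.
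\end{cases}
\end{equation}
Throughout we assume $\alpha>2$. The polynomial $X^3-\alpha X+1$ is then positive at $0$ and negative at $1$, so it has three real roots
\[
-\rho<0<r<1<R.
\]
Their sum is $0$ and their product is $-1$. We will use the relations
\begin{equation}\label{eq:roots}
\rho=r+R,\qquad \rho rR=1,\qquad \alpha=R^2+R^{-1},\qquad \rho^3=\alpha\rho+1.
\end{equation}

Our main result is \cite[Theorem 1.1]{NF}, with an explicit threshold and an explicit rate.

\begin{theorem}\label{thm:growth}
Let $\alpha>2$ and $\lambda=3\log R>0$. Let $1\leq p\leq\infty$ and let $B_0\in L^p(\T^3)$ be non-zero and divergence-free. Then there is $\delta(B_0)>0$ such that the solution to \eqref{eq:induction} with velocity $u_\alpha$ satisfies
\[
\|B(t,\cdot)\|_{L^p}\geq\delta(B_0)\,\e^{\lambda t}\quad\text{for all }t\geq0.
\]
Hence $u_\alpha$ is a universal ideal dynamo for every $\alpha>2$.
\end{theorem}

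\begin{remark}
The argument in \cite{NF} requires $\alpha$ to be sufficiently large and gives the rate $\log\alpha+O(1)$. By \eqref{eq:lip} below, no solution grows faster than $\rho^{3t}$, and \eqref{eq:roots} gives $\alpha-1<R^2$ and $\rho^2<\alpha+1$. Thus the lower and upper growth rates of every non-zero solution lie between $\frac32\log(\alpha-1)$ and $\frac32\log(\alpha+1)$.
\end{remark}

The method also recovers the companion result \cite[Theorem 1.2]{NF} for the reversed velocity $\widetilde u_\alpha(t,\xvec)=-u_\alpha(1-t,\xvec)$. This result is not needed for Theorem \ref{thm:growth}.

\begin{theorem}\label{thm:decay}
Let $\alpha>2$ and $\lambda=3\log R$. There are a non-zero, mean-free, divergence-free field $B_0\in L^\infty(\T^3)$ and a constant $C>0$ such that the solution $\widetilde B$ to \eqref{eq:induction} with velocity $\widetilde u_\alpha$ satisfies
\[
\|\widetilde B(t,\cdot)\|_{L^p}\leq C\e^{-\lambda t}\|B_0\|_{L^p}\quad\text{for all }t\geq0\text{ and }1\leq p\leq\infty.
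\]
\end{theorem}

The proof of Theorem \ref{thm:growth} in \cite{NF}, which is the only one we know of, has two parts. The first estimates the eigenvalues and spectral projectors of the eight possible derivatives of the time-one map, finds common invariant cones, and builds a measurable hyperbolic splitting by a graph transform. We replace all of this by one inequality for a sequence of numbers, Lemma \ref{lem:sequence}. Writing a map as a difference equation with a dominant middle term is familiar from the anti-integrable limit, see \cite{AA} and, in three dimensions, \cite{HM}. Detecting hyperbolicity with an indefinite quantity that increases along orbits is the method of Lewowicz \cite{Lewowicz} and Wojtkowski \cite{Wojtkowski}. Here we apply it to the norms of the components of $B$, so that no invariant directions have to be constructed.

The second part of the proof in \cite{NF} excludes fields in the stable bundle by comparing the decay of a vector potential with the Lipschitz constant of the flow. We keep this idea, which is that of \cite[Lemma 4.2]{NF}. However, we read the potential off \eqref{eq:faraday}, which removes the Coulomb potential, its kernel estimate and the reduction to mean-free data. The comparison of rates is then automatic, because $\rho r=R^{-1}$. For Theorem \ref{thm:decay} we follow \cite[Section 5]{NF} in using stream functions on flat unstable discs that avoid the singularities, but an explicit potential replaces the selection and parametrisation of the discs.

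\emph{Outline:} Section \ref{s:recurrence} shows that every solution either grows like $R^{3t}$ or decays like $r^{3t}$. Section \ref{s:exclusion} rules out the second possibility and proves Theorem \ref{thm:growth}. Section \ref{s:decay} proves Theorem \ref{thm:decay}.

\emph{Notation:} Points of $\T^3$ are written $\xvec=(x,y,z)$, and $B(t)$ stands for $B(t,\cdot)$. From now on $u=u_\alpha$, and $\phi_t$ and $B(t)$ are defined for all $t\in\R$. The constants implicit in $\lesssim$ depend only on $\alpha$.

\section{The scalar recurrence and conditional growth}\label{s:recurrence}

\subsection{Coordinates of the flow map}

Each shear in \eqref{eq:velocity} updates one coordinate, and we list the coordinates in the order in which they are produced. Define Lipschitz functions $\xi_k:\T^3\to\T$, for $k\in\Z$, by
\begin{equation}\label{eq:xi}
(\xi_0,\xi_1,\xi_2)=(x,y,z),\qquad \xi_{k+3}=\xi_k+\alpha h(\xi_{k+1}).
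\end{equation}
For $t=(k+s)/3$ with $k\in\Z$ and $0\leq s\leq1$, the point $\phi_t(\xvec)$ is a cyclic permutation of
\[
\bigl(\xi_k+s\alpha h(\xi_{k+1}),\ \xi_{k+1},\ \xi_{k+2}\bigr).
\]
In particular each $\xi_k$ is a coordinate of a volume-preserving map, so it is uniformly distributed on $\T$ and almost everywhere avoids the corners of $h$. Differentiating \eqref{eq:xi} therefore gives
\begin{equation}\label{eq:grad}
\nabla\xi_{k+3}=\nabla\xi_k\pm\alpha\nabla\xi_{k+1}\quad\text{almost everywhere},
\end{equation}
with a sign that depends on $k$ and $\xvec$. The rows of $D\phi_t$ are $(1-s)\nabla\xi_k+s\nabla\xi_{k+3}$, $\nabla\xi_{k+1}$ and $\nabla\xi_{k+2}$, up to order. Since $\rho>1$ and $\rho^3=1+\alpha\rho$, induction on \eqref{eq:grad} yields $|\nabla\xi_k|\leq\rho^k$ for $k\geq0$. Hence
\begin{equation}\label{eq:lip}
\|D\phi_t\|_{L^\infty}\lesssim\rho^{3t}\quad\text{for all }t\geq0.
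\end{equation}
Finally, put $b_k=B_0\cdot\nabla\xi_k$. By \eqref{eq:cauchy}, the components of $B(t)\circ\phi_t$ are, up to order,
\begin{equation}\label{eq:components}
(1-s)b_k+sb_{k+3},\qquad b_{k+1},\qquad b_{k+2}.
\end{equation}

\subsection{Conditional growth}

By \eqref{eq:grad} and the triangle inequality, the numbers $m_k=\|b_k\|_{L^1}$ satisfy
\begin{equation}\label{eq:three-term}
\alpha m_{k+1}\leq m_k+m_{k+3}.
\end{equation}
This inequality leaves only two possible behaviours.

\begin{lemma}\label{lem:sequence}
Given non-negative numbers $m_k$, set $q_k=m_{k+2}+Rm_{k+1}-R^{-1}m_k$. Then
\begin{equation}\label{eq:monotone}
q_{k+1}\geq Rq_k
\end{equation}
for every $k$ at which \eqref{eq:three-term} holds. If \eqref{eq:three-term} holds for all $k\geq0$, then one of the following is true:
\begin{enumerate}
\item there is $c>0$ such that $m_{k+2}+Rm_{k+1}\geq cR^k$ for all large $k$;
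\item there is $C>0$ such that $m_k\leq Cr^k$ for all $k\geq0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Since $\alpha=R^2+R^{-1}$, we have $q_{k+1}-Rq_k=m_{k+3}-\alpha m_{k+1}+m_k$, which gives \eqref{eq:monotone}. If $q_j>0$ for some $j\geq0$, then $m_{k+2}+Rm_{k+1}\geq q_k\geq R^{k-j}q_j$ for all $k\geq j$, and (1) holds. Otherwise put $n_k=m_{k+1}+\rho m_k$. As $\rho-r=R$ and $\rho r=R^{-1}$, we get $n_{k+1}-rn_k=q_k\leq0$ for all $k\geq0$. Thus $m_k\leq n_k\leq r^kn_0$, and (2) holds.
\end{proof}

\begin{proposition}\label{prop:dichotomy}
Let $B_0\in L^1(\T^3)$. Either there is $\delta>0$ such that $\|B(t)\|_{L^1}\geq\delta R^{3t}$ for all $t\geq0$, or there is $C>0$ such that $\|B(t)\|_{L^1}\leq Cr^{3t}$ for all $t\geq0$.
\end{proposition}

\begin{proof}
Let $m_k=\|b_k\|_{L^1}$. Volume preservation and \eqref{eq:components} give, for $k=\lfloor3t\rfloor$,
\[
\max\{m_{k+1},m_{k+2}\}\leq\|B(t)\|_{L^1}\leq m_k+m_{k+1}+m_{k+2}+m_{k+3}.
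\]
Case (2) of Lemma \ref{lem:sequence} thus gives the decay estimate, and case (1) gives the growth estimate for all large $t$. In case (1) we have $B_0\neq0$, and on bounded time intervals $\|B(t)\|_{L^1}\geq\|B_0\|_{L^1}/\|(D\phi_t)^{-1}\|_{L^\infty}$ is bounded away from zero. After decreasing $\delta$, the growth estimate holds for all $t\geq0$.
\end{proof}

\section{Exclusion of fast decay and proof of Theorem \ref{thm:growth}}\label{s:exclusion}

We need the classical fact that the exterior derivative commutes with pull-backs. For completeness we include the usual computation, which also appears in \cite[Lemma 4.1]{NF}.

\begin{lemma}\label{lem:curl}
Let $G:\T^3\to\T^3$ be a bi-Lipschitz homeomorphism with $\det DG=1$ almost everywhere. If $A$ and $\curl A$ belong to $L^1(\T^3)$, then
\[
\curl\bigl(DG^\top(A\circ G)\bigr)=(DG)^{-1}\bigl((\curl A)\circ G\bigr)\quad\text{in distributions}.
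\]
\end{lemma}

\begin{proof}
By mollification we may assume that $A$ is smooth. For Lipschitz functions $f,g$ one has $\curl(f\nabla g)=\nabla f\times\nabla g$, again by mollification. Applying this to $DG^\top(A\circ G)=\sum_i(A_i\circ G)\nabla G_i$, we find that the left-hand side equals
\[
\sum_{i,j}(\partial_jA_i\circ G)\,\nabla G_j\times\nabla G_i=\sum_{(l,j,i)\text{ cyclic}}\bigl((\curl A)_l\circ G\bigr)\,\nabla G_j\times\nabla G_i.
\]
Since $\det DG=1$, the three cross products in the last sum are the columns of $(DG)^{-1}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:growth}]
H\"older's inequality gives $\|B(t)\|_{L^p}\geq(2\pi)^{-3}\|B(t)\|_{L^1}$, so it is enough to treat $p=1$. By Proposition \ref{prop:dichotomy}, we only have to show that a divergence-free solution with $\|B(t)\|_{L^1}\leq Cr^{3t}$ for all $t\geq0$ is zero.

For such a solution, integrate Faraday's law\footnote{One can also check \eqref{eq:faraday} directly from \eqref{eq:cauchy}, one shear at a time. By cyclic symmetry take $u=(g(y),0,0)$ with $g=3\alpha h$, and by mollification take the divergence-free datum $B_0$ at the start of the shear to be smooth. Then $B=(B_0^1+tg'(y)B_0^2,B_0^2,B_0^3)$, with $B_0$ evaluated at $(x-tg(y),y,z)$. Differentiating gives $\div B=0$, and hence $\curl(u\times B)=\curl(0,-gB^3,gB^2)=(g'B^2,0,0)-g\,\partial_xB=\partial_tB$.} \eqref{eq:faraday} from $t$ to $\infty$. Since $u$ is bounded and $r<1$, we obtain
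\[
B(t)=\curl A(t),\qquad A(t)=-\int_t^\infty(u\times B)(\sigma)\dd\sigma,\qquad \|A(t)\|_{L^1}\lesssim Cr^{3t}.
\]
Now pull this potential back to time zero. By \eqref{eq:cauchy} and Lemma \ref{lem:curl},
\[
B_0=(D\phi_t)^{-1}\bigl(B(t)\circ\phi_t\bigr)=\curl\bigl(D\phi_t^\top(A(t)\circ\phi_t)\bigr)\quad\text{for every }t\geq0.
\]
On the other hand, \eqref{eq:lip} and \eqref{eq:roots} give
\[
\bigl\|D\phi_t^\top(A(t)\circ\phi_t)\bigr\|_{L^1}\lesssim C(\rho r)^{3t}=CR^{-3t}\to0\quad\text{as }t\to\infty.
\]
Therefore $B_0=0$ as a distribution, and the theorem is proved.
\end{proof}

\section{A decaying field and proof of Theorem \ref{thm:decay}}\label{s:decay}

The flow of $\widetilde u_\alpha$ is $t\mapsto\phi_{-t}$, so that $\widetilde B(t)=B(-t)$. In view of \eqref{eq:components}, we look for a field such that $B_0\cdot\nabla\xi_k$ is exponentially small as $k\to-\infty$. The next lemma shows that, for finitely many $k$, it is enough to be tangent to the level sets of the earliest coordinate.

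\begin{lemma}\label{lem:planes}
Let $N\geq1$ and let $\xvec$ be a point at which $\sin\xi_k\neq0$ for $-N\leq k\leq0$. Then $\xi_{-N},\dots,\xi_2$ are affine near $\xvec$, and $\partial_x\xi_{-N}\neq0$ there. The vector $\nu_N=\nabla\xi_{-N}/\partial_x\xi_{-N}$ satisfies $|\nu_N|\lesssim1$ and
\begin{equation}\label{eq:planes}
|v\cdot\nabla\xi_k|\lesssim R^k|v|\quad\text{for all }v\perp\nu_N\text{ and }-N\leq k\leq2.
\end{equation}
\end{lemma}

\begin{proof}
The first claim follows by solving \eqref{eq:xi} backwards. Let $v=(v_1,v_2,v_3)$ be a unit vector orthogonal to $\nabla\xi_{-N}$, and put $m_k=|v\cdot\nabla\xi_k|$. By \eqref{eq:grad}, these numbers satisfy \eqref{eq:three-term} for $-N\leq k\leq-1$. Since $m_{-N}=0$ we have $q_{-N}\geq0$, and \eqref{eq:monotone} gives
\[
0\leq q_k\leq R^kq_0\quad\text{for }-N\leq k\leq0,\qquad\text{where}\quad q_0=|v_3|+R|v_2|-R^{-1}|v_1|\leq2R.
\]
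From $q_0\geq0$ we get $|v_1|\leq R^2|v_2|+R|v_3|$. So the plane orthogonal to $\nabla\xi_{-N}$ is a graph over the $(y,z)$-plane with bounded slope, that is, $\partial_x\xi_{-N}\neq0$ and $|\nu_N|\lesssim1$. From $Rm_{k+1}-R^{-1}m_k\leq q_k\leq2R^{k+1}$, the numbers $\mu_k=R^{-k}m_k$ satisfy $\mu_{k+1}\leq R^{-3}\mu_k+2$. As $\mu_{-N}=0$, it follows that $\mu_k\leq2/(1-R^{-3})$ for $-N\leq k\leq1$. The case $k=2$ of \eqref{eq:planes} is trivial.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:decay}]
For $N\geq1$ define the Lipschitz function
\[
f_N=\min\Bigl\{\max\{\sin y,0\},\ \min_{-N\leq k\leq0}R^{-k}|\sin\xi_k|\Bigr\}.
\]
Lemma \ref{lem:planes} applies on the open set $U_N=\{f_N>0\}$, where $\nu_N$ is therefore bounded and locally constant. Let $A_N=f_N\nu_N$ on $U_N$ and $A_N=0$ elsewhere. This field is Lipschitz, because along any segment either $\nu_N$ is constant or $f_N$ has a zero. Its curl $V_N$ is divergence-free and mean-free, vanishes almost everywhere outside $U_N$, and is given on $U_N$ by
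\[
V_N=\nabla f_N\times\nu_N.
\]
At almost every point of $U_N$, $\nabla f_N$ is the gradient of one of the functions in the minimum. Hence \eqref{eq:planes} gives $|v\cdot\nabla f_N|\lesssim|v|$ for all $v\perp\nu_N$, and so $|V_N|\lesssim1$. Since $V_N\perp\nu_N$, a second use of \eqref{eq:planes} gives $|V_N\cdot\nabla\xi_k|\lesssim R^k$ for $-N\leq k\leq2$.

Let $B_0$ be a weak-$*$ limit in $L^\infty$ of a subsequence of $(V_N)$. It is divergence-free and mean-free. Each $\nabla\xi_k$ is a fixed bounded field, so the last estimate passes to the limit and $\|b_k\|_{L^\infty}\lesssim R^k$ for all $k\leq2$. By \eqref{eq:components},
\begin{equation}\label{eq:sup-decay}
\|\widetilde B(t)\|_{L^\infty}=\|B(-t)\|_{L^\infty}\lesssim R^{-3t}\quad\text{for all }t\geq0.
\end{equation}

It remains to see that $B_0\neq0$. Since each $\xi_k$ is uniformly distributed, the set $\{|\sin\xi_k|<\eta\}$ fills at most a fraction $\eta$ of $\T^3$. Thus $\{f_N<\eps\}$ fills at most a fraction $\frac12+\eps+\eps\sum_{k\leq0}R^k$, which is less than $\frac34$ for some $\eps>0$ independent of $N$. Take $\psi=(0,0,-\cos y)$, whose curl is $(\sin y,0,0)$. The first component of $A_N$ is $f_N$, and $\sin y\geq f_N$ on $U_N$, so
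\[
\int_{\T^3}V_N\cdot\psi\dd\xvec=\int_{\T^3}A_N\cdot\curl\psi\dd\xvec=\int_{\T^3}f_N\sin y\dd\xvec\geq\int_{\T^3}f_N^2\dd\xvec\geq\frac{\eps^2}{4}(2\pi)^3.
\]
The same lower bound holds for $B_0$, which is therefore non-zero. Finally, \eqref{eq:sup-decay} and H\"older's inequality give
\[
\frac{\|\widetilde B(t)\|_{L^p}}{\|B_0\|_{L^p}}\leq(2\pi)^3\,\frac{\|\widetilde B(t)\|_{L^\infty}}{\|B_0\|_{L^1}}\leq C\e^{-\lambda t},
\]
with $C$ independent of $p$ and $t$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AK}
V.~I. Arnold and B.~A. Khesin, \emph{Topological methods in hydrodynamics}, 2nd ed., Applied Mathematical Sciences 125, Springer, Cham, 2021.

\bibitem{AA}
S.~Aubry and G.~Abramovici, \emph{Chaotic trajectories in the standard map. The concept of anti-integrability}, Phys. D \textbf{43} (1990), 199--219.

\bibitem{BR}
P.~H. Baxendale and B.~L. Rozovskii, \emph{Kinematic dynamo and intermittence in a turbulent flow}, Geophys. Astrophys. Fluid Dynam. \textbf{73} (1993), 33--60.

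\bibitem{CG}
S.~Childress and A.~D. Gilbert, \emph{Stretch, twist, fold: the fast dynamo}, Springer, Berlin, 1995.

\bibitem{CZNF}
M.~Coti Zelati and V.~Navarro-Fern\'andez, \emph{Three-dimensional exponential mixing and ideal kinematic dynamo with randomized ABC flows}, J. Dynam. Differential Equations (2026).

\bibitem{CZSVa}
M.~Coti Zelati, M.~Sorella and D.~Villringer, \emph{A fast dynamo on the three-torus}, preprint arXiv:2603.09861 (2026).

\bibitem{CZSVb}
M.~Coti Zelati, M.~Sorella and D.~Villringer, \emph{Smooth autonomous fast dynamo action on the three-torus}, preprint arXiv:2609.04153 (2026).

\bibitem{ELM}
T.~M. Elgindi, K.~Liss and J.~C. Mattingly, \emph{Optimal enhanced dissipation and mixing for a time-periodic, Lipschitz velocity field on $\mathbb{T}^2$}, Duke Math. J. \textbf{174} (2025), 1209--1260.

\bibitem{HM}
A.~E. Hampton and J.~D. Meiss, \emph{Anti-integrability for 3-dimensional quadratic maps}, arXiv:2107.09776 (2021).

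\bibitem{Lewowicz}
J.~Lewowicz, \emph{Lyapunov functions and topological stability}, J. Differential Equations \textbf{38} (1980), 192--209.

\bibitem{NF}
V.~Navarro-Fern\'andez, \emph{Exponential growth and decay in the ideal induction equation}, preprint arXiv:2608.05997 (2026).

\bibitem{Wojtkowski}
M.~Wojtkowski, \emph{Invariant families of cones and Lyapunov exponents}, Ergodic Theory Dynam. Systems \textbf{5} (1985), 145--161.

\end{thebibliography}

\end{document}
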